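\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\keywords{Mock theta functions, dissections, congruences, harmonic Maass forms, converse theorems}
\subjclass[2020]{Primary 11F37, 11F33, 11P83}
\title{Modular dissections characterize mock theta functions}
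\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks
\begin{document}

\begin{abstract}
For suitable primes $p$, about half of the terms in the $p$-dissection of a mock
theta function are modular forms. We prove the converse. A formal Laurent series
whose dissections have this property, with the expected levels, is a mock theta
function up to a polynomial in $q^{-1}$. The same holds for quasimock theta
functions. No convergence, transformation law, or shadow is assumed of the series.
Two modular progressions are already enough to produce the mock theta function. For
convergent series with integer coefficients, so are congruences modulo the powers of
two primes.
\end{abstract}

\maketitle

\section{Introduction}

The $p$-dissection of a series $\sum a(n)q^n$ is its decomposition according to the
residue of $n$ modulo $p$. Ramanujan's mock theta functions are not modular forms,
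but many terms of their dissections are. For example, from the third order function
$f(q)=\sum_{n\ge0}q^{n^2}/(-q;q)_n^2$ we form
\begin{align*}
	q^{-1}f(q^{24})=q^{-1}+q^{23}-2q^{47}+3q^{71}-\cdots.
\end{align*}
If $p\ge5$ is prime and $\leg{-r}{p}=-1$, then the terms with exponent congruent to
$r$ modulo $p$ add up to a weakly holomorphic modular form. Identities of this kind
go back to the Lost Notebook and to Atkin and Swinnerton-Dyer \cite{AS}. Following
Zwegers \cite{Zwegers}, they were explained by Bringmann and Ono \cite{BO} and by
Bringmann, Ono, and Rhoades \cite{BOR}: the non-holomorphic part of the completion
misses these progressions.

In practice the dissections are often found first. Jennings-Shaffer \cite{JS}
introduced two generating functions $U(q)$ and $V(q)$ for partition quadruples, and
determined their $\ell$-dissections modulo $\ell$ for $\ell=3$, $5$, $7$, and $13$.
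At most $\frac{\ell+1}{2}$ of the terms contain a Lambert series, and the others are
sums of products. From this shape he predicted that $U(q)$ and $V(q)$ are quasimock
theta functions. It is natural to ask whether dissections can ever force such a
conclusion, or whether some other class of series has modular dissections as well.
We show that there is no other class.

We let $q=e^{2\pi i\tau}$, $D=q\frac{d}{dq}$, and $\vartheta=\sum_{m\in\Z}q^{m^2}$.
Throughout, $N$ is a multiple of $8$ and $k\in\frac12+\Z$. A form of weight $k$ and
level $L$ transforms like $\vartheta^{2k}$ under $\Gamma_1(L)$. A \emph{theta series}
of weight $k=\frac12$ or $\frac32$ is a linear combination of the series
\begin{align}\label{EqTheta}
	\sum_{m\equiv a\ (\mathrm{mod}\ t)}m^{k-\frac12}q^{dm^2},\qquad d\in\Q_{>0}.
\end{align}
In other weights the only theta series is zero. As in \cite{Zagier}, a \emph{mock
theta function} is the holomorphic part of a harmonic Maass form whose shadow is a
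theta series. We allow the shadow to be zero. Following \cite{BGM}, a \emph{quasimock
theta function} of level $L$ is a finite sum of derivatives $D^jM$, $j\ge0$, of mock
theta functions of level $L$ and any half-integral weights. If every $M$ is weakly
holomorphic, we call the sum \emph{quasimodular}.

Our main result is the following characterization.

\begin{theorem}\label{TheoremCharacterization}
Let $F=\sum a(n)q^n$ be a formal Laurent series over $\C$. Suppose that for every
prime $p\equiv-1\pmod N$ the series
\begin{align*}
	F_p=\sum_{\leg np=1}a(n)q^n
\end{align*}
is quasimodular of level $Np^a$ for some $a$. Then there is a quasimock theta function
$M$ of level $N$ such that $F-M$ is a polynomial in $q^{-1}$. If every $F_p$ is weakly
holomorphic of weight $k$, then $M$ is a mock theta function of weight $k$.
Conversely, every quasimock theta function of level $N$ satisfies the hypothesis.
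\end{theorem}

Mock theta functions can therefore be defined in terms of dissections and ordinary
modular forms alone. Theorem \ref{TheoremCharacterization} rests on the fact that a
single progression for each of two primes is enough to construct $M$.

\begin{theorem}\label{TheoremTwoPrimes}
Let $F=\sum a(n)q^n$ be a formal Laurent series over $\C$, and let $p_1$ and $p_2$ be
distinct primes not dividing $N$. For $i=1,2$, let $R_i$ be a non-empty union of
residue classes modulo $p_i$, and suppose that $\sum_{n\in R_i}a(n)q^n$ is a weakly
holomorphic form of weight $k$ and level $Np_i^a$ for some $a$. Then there are a mock
theta function $M$ of weight $k$ and level $N$, and a theta series $\Theta$ of weight
$k$, such that $a(n)$ is the coefficient of $q^n$ in $M+\Theta$ for all
$n\in R_1\cup R_2$.

If $R_1$ contains $0$, or contains both a quadratic residue and a non-residue modulo
$p_1$, then $M$ is weakly holomorphic.
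\end{theorem}

The content of this theorem is that the level of $M$ is prime to $p_1p_2$. By the
last statement, as soon as more than $\frac{p_1-1}{2}$ classes are modular, the shadow
vanishes.

When the coefficients are integers, the identities in the hypotheses can be replaced
by congruences. As in \cite{JS}, the $\ell$-dissection is then considered at the prime
$\ell$ itself. We write $\eta$, $\Delta$, and $E_w$ for the eta function, the
discriminant, and the Eisenstein series with constant term $1$. Let $\ell\ge5$ be a
prime not dividing $N$. We say that $g\in\Z((q))$ is \emph{modular modulo the powers
of $\ell$}, in weight $k$ and level $N$, if there is a positive integer $C$ such that
for every $m\ge1$,
\begin{align}\label{EqCongruence}
	\Delta^CE_{\ell-1}^{Cm}\,g\equiv G_m\pmod{\ell^m},
\end{align}
where $G_m\in\Z_{(\ell)}[[q]]$ is a holomorphic form of weight $k+12C+Cm(\ell-1)$ and
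level $N$. Apart from the poles allowed at the cusps, this is overconvergence in the
sense of Katz \cite{Katz}.

\begin{theorem}\label{TheoremCongruences}
Let $F=\sum a(n)q^n\in\Z((q))$ converge for $0<|q|<1$.
\begin{enumerate}
\item[(i)] Let $p_1,p_2\ge5$ and $R_1,R_2$ be as in Theorem \ref{TheoremTwoPrimes}.
The conclusions of that theorem hold if each $\sum_{n\in R_i}a(n)q^n$ is only assumed
to be modular modulo the powers of $p_i$, in weight $k$ and level $N$.
\item[(ii)] If for every prime $p\equiv-1\pmod N$ the series $F_p$ is modular modulo
the powers of $p$, in weight $k$ and level $N$, then $F$ is the sum of a mock theta
function of weight $k$ and level $N$ and a polynomial in $q^{-1}$.
\end{enumerate}
\end{theorem}

The closest earlier results are those of \cite{BO,BOR}, which go in the opposite
direction. That direction also underlies the recent classifications of Ramanujan-type
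congruences by Rolen \cite{Rolen} and Wang \cite{Wang}, where the series is known in
advance to be mock modular. Converse theorems of Weil's type for harmonic Maass forms
were proved by Shankhadhar and Singh \cite{ShSi} and by Diamantis, Lee, Raji, and Rolen
\cite{DLRR}. These take the non-holomorphic coefficients as part of the data, and
assume growth conditions and functional equations. Kac and Wakimoto \cite{KW}
characterize certain completed functions by their analytic and elliptic properties.
Here no completion is given, and the task is to construct one.

Theorem \ref{TheoremTwoPrimes} is a level lowering statement in the spirit of Ihara's
lemma. We show that the primes $p_1$ and $p_2$ act independently on principal parts,
so that the poles of the two given forms come from a single principal part of level
$N$. This need not be the principal part of a modular form, but it is that of a
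harmonic Maass form. The shadow of this form vanishes on a progression, and so it is a
theta series. Section 2 contains the four lemmas that we need, Section 3 the proofs of
the theorems, and Section 4 some comments on the hypotheses.

\section{Preliminary Results}

Let $G$ be the group of pairs $(\gamma,\phi)$, where $\gamma=\smat abcd\in\SL_2(\Q)$
and $\phi$ is a holomorphic square root of $c\tau+d$. It acts on the right in weight
$k$ by $f|(\gamma,\phi)=\phi^{-2k}f(\gamma\tau)$. For $8\mid L$ we regard $\Gamma(L)$
and $\Gamma_1(L)$ as subgroups of $G$ by taking
$\phi=\vartheta(\gamma\tau)/\vartheta(\tau)$. The subgroup $B$ of upper triangular
elements is generated by
\begin{align*}
	u(x)=\left(\smat1x01,1\right)\quad(x\in\Q),\qquad
	t(a)=\left(\smat a00{1/a},a^{-1/2}\right)\quad(a\in\Q_{>0}),\qquad
	z=(-I,i),
\end{align*}
and $z$ is central in $G$.

We use the following standard facts, for which one may see \cite{Gelbart}. The
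completion $\hG$ of $G$ with respect to the groups $\Gamma(L)$ is the metaplectic
double cover of $\SL_2(\Af)$, where $\Af$ is the ring of finite adeles. It acts on the
functions that are fixed by some $\Gamma(L)$. We call a function on $\hG$
\emph{genuine} if it changes sign under the non-trivial element of the kernel of the
covering. If $K$ is the preimage of $\SL_2(\widehat\Z)$, then $\hG=KB$. The preimage
$\mathbb T$ of the diagonal torus is abelian. The maps $u$ and
$\psi(x)=e^{2\pi ix}$ extend continuously from $\Q$ to $\Af$.

For an odd prime $p$, let $G_p$ be the preimage of $\SL_2(\Q_p)$, and let $G^p$ be the
preimage of the matrices whose component at $p$ is the identity. These two groups
commute, and $\hG=G_pG^p$. There is a lift $K_p\subset G_p$ of $\SL_2(\Z_p)$ such that,
whenever $p\nmid L$, the closure of $\Gamma_1(L)$ is the product of $K_p$ and a
subgroup of $G^p$. We write $\Tr$ for the average over $K_p$, and $u_p$ for the
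restriction of $u$ to $\Q_p$. We set
\begin{align*}
	e_r=\frac1p\sum_{b=0}^{p-1}e^{-2\pi irb/p}\,u_p(b/p)\in\C[G_p].
\end{align*}
On a form of period $1$, the operator $e_r$ selects the Fourier terms with index
congruent to $r$ modulo $p$. If $R$ is a union of classes modulo $p$, then $e_R$ is
the sum of the corresponding $e_r$.

Let $\cS_k$ be the space of square integrable holomorphic forms of weight $k$ on all
the groups $\Gamma(L)$. It is zero for $k<0$, consists of all holomorphic forms for
$k=\frac12$, and consists of the cusp forms for $k\ge\frac32$. The group $\hG$ acts
unitarily on $\cS_k$ for the Petersson product normalized by volume.

Our first lemma is essentially due to Vign\'eras and Bruinier \cite{Bruinier}. We give
a proof because we need it for a single residue class.

\begin{lemma}\label{LemmaTheta}
Let $f\in\cS_k$ have level $L$, and let $p\nmid L$ be prime.
\begin{enumerate}
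\item[(i)] If $f|e_0=0$, or if $f|e_r=f|e_{r'}=0$ for a quadratic residue $r$ and a
non-residue $r'$ modulo $p$, then $f=0$.
\item[(ii)] If $f|e_r=0$ for some $r$, then $f$ is a theta series.
\item[(iii)] If $f$ is a theta series, then its exponents have the form $dm^2$ with
$m\in\Z$ and $d$ a square-free divisor of $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
The diamond operators come from $G^p$ and so commute with $e_r$. For (i) and (ii) we
may therefore assume that $f$ has a character on $\Gamma_0(L)$. By the proof of
\cite[Theorem 1.7]{Shimura}, $p^{2-k}f|T(p^2)$ is a sum of $p^2+p$ terms that are
permuted transitively by $\Gamma_1(L)$. Among them are the terms
$\epsilon\leg bpf(\tau+\frac bp)$ for $1\le b\le p-1$, where $\epsilon$ is a root of
unity independent of $b$. Hence
\begin{align*}
	f|u_p(b/p)|\Tr=\epsilon^{-1}\leg bp\frac{p^{1-k}}{p+1}\,f|T(p^2).
\end{align*}
Summing over $b$ produces a Gauss sum, and we obtain
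\begin{align}\label{EqTrace}
	p\,f|e_r|\Tr=f+\leg rp\frac{\epsilon'}{(p+1)p^{k-3/2}}\,f|T(p^2),
\end{align}
where $|\epsilon'|=1$ and $\epsilon'$ is independent of $r$. This proves (i).

For $k=\frac12$, part (ii) is the theorem of Serre and Stark \cite{SS} that every
holomorphic form of this weight is a theta series. Let $k\ge\frac32$ and $f\ne0$. By
(\ref{EqTrace}), $f$ is an eigenform of $T(p^2)$ whose eigenvalue has absolute value
$(p+1)p^{k-3/2}>2p^{k-1}$. The theta series and their orthogonal complement are both
stable under $T(p^2)$. On the complement the Shimura lifts are cusp forms of weight
$2k-1$ (see \cite{Shimura,Cipra}), so by Deligne's bound the eigenvalues there have
absolute value at most $2p^{k-1}$. Thus $f$ is a theta series.

By Poisson summation, the series (\ref{EqTheta}) with $d$ in a fixed class modulo
squares span a $G$-stable space. So in (iii), the part of $f$ belonging to a
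square-free $d$ again has level $L$. If a prime $l\nmid L$ divides $d$, then all
exponents of this part are multiples of $l$, and it vanishes by (i).
\end{proof}

Let $y=\operatorname{Im}\tau$ and $\xi f=2iy^k\overline{\partial f/\partial\bar\tau}$.
We let $\cH_k$ be the space of smooth functions $f$ that are fixed in weight $k$ by
some $\Gamma(L)$, grow at most exponentially in $y$ at the cusps, and have shadow
$\xi f\in\cS_{2-k}$. If $\xi f=\sum b(n)q^n$, then
\begin{align}\label{EqExpansion}
	f=\sum_{n\gg-\infty}c(n)q^n
	-\sum_{n\ge0}\overline{b(n)}\,q^{-n}\int_y^\infty e^{-4\pi nv}v^{-k}\,dv.
\end{align}
Here $n$ is rational, and the term with $b(0)$ occurs only for $k=\frac32$. The first
sum is the holomorphic part of $f$. We call an exponent $n$ \emph{polar} if $n<0$, or
if $n=0$ and $k\ge\frac32$. The \emph{principal part} of $f$ at infinity is the sum of
$c(n)q^n$ over the polar exponents.

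To treat all cusps at once, let $\cP_k$ be the space of functions $W$ from $\hG$ to
finite linear combinations of the $q^n$ with $n$ polar, such that $W$ is left invariant
under an open subgroup and
\begin{align*}
	W(gb)=W(g)|b\qquad(b\in B).
\end{align*}
The group $\hG$ acts by $(W|h)(g)=W(hg)$. The cusps of $\Gamma(L)$ are the double
cosets $\Gamma(L)\backslash G/B$. So an element of $\cP_k$ fixed by $\Gamma(L)$ is the
same as an arbitrary choice of principal part in $q^{1/L}$ at each cusp. For
$f\in\cH_k$, we let $\pi(f)(g)$ be the principal part of $f|g$ at infinity. The map
$\pi$ commutes with $\hG$.

The next lemma is a version of results of Bruinier and Funke \cite[Section 3]{BF}, and
we follow their argument.

\begin{lemma}\label{LemmaExact}
The map $\pi:\cH_k\to\cP_k$ is surjective, and its kernel is $\cS_k$.
\end{lemma}
\begin{proof}
We work with the elements fixed by one group $\Gamma(L)$. Let $\mathcal L$ be the line
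bundle of weight $k$ forms on the compact curve $X(L)$, and let $\Sigma$ be the divisor
of cusps. For $g\in\cS_{2-k}$ and $W\in\cP_k$, let $\{g,W\}$ be $L$ times the sum over
the cusps of the constant term of the product of $g$ and $W$. Stokes' theorem, applied
to $gf\,d\tau$, gives
\begin{align}\label{EqPairing}
	\int_{\Gamma(L)\backslash\mathbb H}g\,\overline{\xi f}\,y^{-k}\,dx\,dy
	=\{g,\pi(f)\}\qquad(f\in\cH_k).
\end{align}
The second sum in (\ref{EqExpansion}) does not contribute, because its boundary terms
tend to zero. If $\pi(f)=0$, we take $g=\xi f$ to find that $f$ is holomorphic, and so
$f\in\cS_k$.

Next, every $h\in\cS_{2-k}$ is a shadow. The equation $\xi f=h$ can be solved locally
on $X(L)$, by (\ref{EqExpansion}) near the cusps. The local solutions differ by
holomorphic sections of $\mathcal L$. They can be patched together once we allow poles
at the cusps, because $H^1(X(L),\mathcal L(n\Sigma))=0$ for large $n$.

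Now let $W\in\cP_k$. The functional $g\mapsto\{g,W\}$ is the Petersson product with
some $h\in\cS_{2-k}$. If $\xi f=h$, then by (\ref{EqPairing}) the element $W-\pi(f)$
pairs to zero with $\cS_{2-k}$. The obstruction to finding a weakly holomorphic form
with given principal parts lies in $H^1(X(L),\mathcal L)$ for $k\le\frac12$, and in
$H^1(X(L),\mathcal L(-\Sigma))$ for $k\ge\frac32$. By Serre duality, as in
\cite{Borcherds}, the pairing $\{\,,\}$ identifies this group with the dual of the
forms on $\Gamma(L)$ in $\cS_{2-k}$. Hence $W-\pi(f)$ comes from a weakly holomorphic
form.
\end{proof}

The following lemma is the main step. It says that restriction to a progression modulo
$p$ can be undone without disturbing any other prime.

\begin{lemma}\label{LemmaInverse}
Let $p$ be an odd prime, and let $R$ be a non-empty union of classes modulo $p$.
\begin{enumerate}
\item[(i)] There is a linear map $s:\cP_k\to\cP_k^{K_p}$, commuting with $G^p$, such
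that $W|e_R|s=W$ for all $W\in\cP_k^{K_p}$. In particular, $e_R$ is injective on
$\cP_k^{K_p}$.
\item[(ii)] There is a linear map $s':\cS_k\to\cS_k^{K_p}$, commuting with $G^p$, such
that $f|e_R|s'|e_R=f|e_R$ for all $f\in\cS_k^{K_p}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first write $\cP_k$ in terms of tensor products. Let $W_n(g)$ be the coefficient of
$q^n$ in $W(g)$. The rule $W(gb)=W(g)|b$ says that
\begin{align}\label{EqRules}
	W_n(gu(x))=\psi(nx)W_n(g),\qquad
	W_{na^2}(gt(a))=a^kW_n(g),\qquad
	W_n(gz)=i^{-2k}W_n(g).
\end{align}
By continuity the first rule holds for all $x\in\Af$. By the second, $W$ is determined
by $W_0$ and the functions $W_{-d}$ with $d$ positive and square-free.

Let $\cV_d$ be the space of locally constant genuine functions on $\hG$ that satisfy
the first rule with $n=-d$ and have compact support modulo $u(\Af)$. Only finitely many
$W_n$ are non-zero on $K$, and $W_{-d}(\kappa t(a))=a^kW_{-d/a^2}(\kappa)$. Thus
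$W_{-d}\in\cV_d$, and $W_{-d}=0$ for all but finitely many $d$.

For $k\ge\frac32$ we also have $W_0$. The group $\mathbb T$ is the product of
$t(\Q_{>0})$ and the compact abelian group $\mathbb T\cap K$. So $W_0$ is a finite sum
of elements of spaces $\cV_\omega$. Here $\omega$ is a genuine continuous character of
$\mathbb T$ with $\omega(t(a))=a^k$, and $\cV_\omega$ consists of the locally constant
functions with $w(gu(x)h)=\omega(h)w(g)$ for $x\in\Af$ and $h\in\mathbb T$.

Conversely, any finite family of such functions that satisfies the third rule extends,
by the second rule, to an element of $\cP_k$. Therefore $\cP_k$ is the
$i^{-2k}$-eigenspace of the central element $z$ in
\begin{align*}
	\bigoplus_d\cV_d\ \oplus\ \bigoplus_\omega\cV_\omega,
\end{align*}
where the second sum is present only for $k\ge\frac32$. The projection to this
eigenspace commutes with $\hG$, so it is enough to construct $s$ on one summand $\cV$.
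The conditions that define $\cV$ are products of a condition on $G_p$ and a condition
on $G^p$. Hence $\cV=V_p\otimes V^p$, where $V_p$ and $V^p$ are the spaces of functions
on $G_p$ and $G^p$ defined in the same way.

We claim that $e_R$ is injective on $V_p^{K_p}$. On this space $e_Re_r=e_r$ for
$r\in R$, so we may assume that $R$ is a single class $r$. Let $t_p\in G_p$ lift
$\smat p00{1/p}$. Take a non-zero $w\in V_p^{K_p}$, and put $w_j=w(t_p^j)$. Suppose
that the first column of $g\in G_p$ is $p^j$ times a primitive vector of $\Z_p^2$. By
the Iwasawa decomposition, $w(g)$ is then $w_j$ times a root of unity.

Let $h\in G_p$ lift $\smat{-1}0p{-1}$. The first column of $u_p(b/p)ht_p^j$ is
$p^j(b-1,p)$. For $0\le b\le p-1$, the vector $(b-1,p)$ is primitive unless $b=1$, when
it is $p$ times a primitive vector. It follows that
\begin{align}\label{EqLocal}
	p\,(w|e_r)(ht_p^j)=\alpha_jw_{j+1}+\beta_jw_j,
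	\qquad|\alpha_j|=1,\quad|\beta_j|\le p-1.
\end{align}
If $\cV=\cV_d$, then only finitely many $w_j$ are non-zero. We choose $j$ with $w_j=0$
and $w_{j+1}\ne0$, and (\ref{EqLocal}) is non-zero. If $\cV=\cV_\omega$, then
$|\omega(t_p)|=p^k$, because $t(p)t_p^{-1}\in\mathbb T\cap K$. So
$|w_{j+1}|=p^k|w_j|>(p-1)|w_j|$, and again (\ref{EqLocal}) is non-zero. This proves the
claim.

We can now choose a linear map $s_p:V_p\to V_p^{K_p}$ with $w|e_R|s_p=w$ for all
$w\in V_p^{K_p}$. Since $\cV^{K_p}=V_p^{K_p}\otimes V^p$, the map $s=s_p\otimes1$
proves (i).

For (ii), we note that $e_R$ is an orthogonal projection on the forms fixed by
$u_p(\Z_p)$. Let $A$ be the operator $f\mapsto f|e_R|\Tr$ on $\cS_k^{K_p}$. Then
$\langle f|A,f'\rangle=\langle f|e_R,f'|e_R\rangle$, so $A$ is self-adjoint and has the
same kernel as $e_R$. It commutes with $G^p$, and so preserves the finite dimensional
subspaces fixed by the open subgroups of $G^p$. Thus $\cS_k^{K_p}$ is the direct sum of
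the eigenspaces of $A$, and these are stable under $G^p$. Let $A^+$ be zero on the
kernel of $A$ and inverse to $A$ on the other eigenspaces, and put $f|s'=f|\Tr|A^+$.
For $f\in\cS_k^{K_p}$, the difference $f|e_R|s'-f=f|A|A^+-f$ lies in the kernel of $A$,
and so is killed by $e_R$.
\end{proof}

The isolation of one translate in (\ref{EqLocal}) is a local form of the argument at
the cusps used by Radu \cite{Radu}.

The last lemma is needed only for Theorem \ref{TheoremCongruences}. It is an
application of arithmetic algebraization in the style of Andr\'e \cite{Andre}. The idea
of playing overconvergence against integrality appears in Calegari \cite{Calegari}.

\begin{lemma}\label{LemmaClassical}
Let $g\in\Z((q))$ converge for $0<|q|<1$ and be modular modulo the powers of $\ell$, in
weight $k$ and level $N$. Then $g$ is a weakly holomorphic form of weight $k$ and level
$N\ell^a$ for some $a$.
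\end{lemma}
\begin{proof}
We write $E=E_{\ell-1}$, $h=\Delta^Cg\in\Z[[q]]$, and $v=2k+24C$. By increasing $C$ we
may assume that $v>0$. Put $H_0=G_1$ and $H_m=\ell^{-m}(G_{m+1}-E^CG_m)$ for $m\ge1$.
These forms have $\ell$-integral coefficients, and
$h=\sum_{m\ge0}\ell^mH_mE^{-C(m+1)}$ in $\Z_\ell[[q]]$. Expanding the $i$th power, we
see that $E^{C(m+i)}h^i$ is congruent modulo $\ell^m$ to a holomorphic form of level
$N$ and weight $\frac{iv}{2}+C(m+i)(\ell-1)$.

We fix a large even integer $I$, let $J$ tend to infinity, and consider
\begin{align*}
	\Phi=\sum_{i=0}^{I-1}\sum_{j=0}^{J-1}c_{ij}\,h^{24i}\Delta^{v(I-i)+J-j}E_4^{3j}.
\end{align*}
On the circle $|q|=e^{-1/I}$ we have $|\Delta|,|E_4^3|\le I^c$ for an absolute constant
$c$. So the coefficient of $q^n$ in each of the $IJ$ products is
$O_I(I^{cJ}e^{n/I})$. By Siegel's lemma there are integers
$c_{ij}=O_I(JI^{cJ}e^{J/2})$, not all zero, such that $\Phi=O(q^{IJ/2})$. Suppose that
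$\Phi\ne0$, and let $\lambda q^n$ be its first term. Since $J\le2n/I$, for large $J$ we
have
\begin{align}\label{EqUpper}
	\log|\lambda|\le\frac{4c\log I+3}{I}\,n.
\end{align}

Let $\mu=[\SL_2(\Z):\Gamma_1(N)]$ and $m=\lfloor n/(\mu C\ell)\rfloor$. Modulo $\ell^m$,
the series $E^{C(m+24I)}\Phi$ is a holomorphic form of level $N$ and weight
$w=12(vI+J)+C(m+24I)(\ell-1)$. If $I\ge4\mu$ and $J$ is large, then
\begin{align*}
	\frac{\mu w}{12}\le\frac{2\mu n}{I}+\frac n{12}+O_I(1)<n.
\end{align*}
Sturm's theorem \cite{Sturm}, applied $m$ times, shows that this form vanishes modulo
$\ell^m$. Hence $\ell^m$ divides the non-zero integer $\lambda$. If $I$ is so large
that $(4c\log I+3)/I<1/(\mu C\ell)$, this contradicts (\ref{EqUpper}) for large $J$.

Thus $\Phi=0$, and the holomorphic function $h/\eta^v$ is algebraic over
$\C(E_4^3/\Delta)$. It therefore has finitely many translates under $\SL_2(\Z)$, and is
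meromorphic at the cusps. By the theorem of Calegari, Dimitrov, and Tang
\cite[Theorem 1.0.1]{CDT}, a weakly holomorphic form of integral weight for a subgroup
of finite index, with integer coefficients, is modular for a congruence subgroup. We
apply this to $\Delta^vh/\eta^v\in\Z[[q^{1/24}]]$, and find that $h$ is a weakly
holomorphic form on some $\Gamma(L)$. We may assume that $N\mid L$.

Let $\ell^a\,\|\,L$ and $\gamma\in\Gamma_1(N\ell^a)$. By Deligne and Rapoport
\cite[VII, Corollaire 3.12]{DR} (see also \cite{Radu}), the group $\Gamma_0(\ell^a)$
preserves the set of integral weight forms on $\Gamma(L)$ whose coefficients are
$\ell$-integral elements of $\Q(e^{2\pi i/L})$. We apply this to
$\ell^{-m}\vartheta\Delta^b(E^{Cm}h-G_m)$, with $b$ large enough to remove the poles.
The forms $\vartheta$, $\Delta$, $E$, and $G_m$ are fixed by $\gamma$, so
$h|\gamma\equiv h\pmod{\ell^m}$ for every $m$. Hence $h|\gamma=h$.
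\end{proof}

\section{Proofs of the Theorems}

\begin{proof}[Proof of Theorem \ref{TheoremTwoPrimes}.]
In this section we write $\mathbf e_i$ for the operator $e_{R_i}$ at the prime $p_i$.
Let $g_i=\sum_{n\in R_i}a(n)q^n$. All that we use about $F$ is that
\begin{align}\label{EqCompatible}
	g_1|\mathbf e_1=g_1,\qquad g_2|\mathbf e_2=g_2,\qquad
	g_1|\mathbf e_2=g_2|\mathbf e_1.
\end{align}
The closure of $\Gamma_1(N)$ is a product $K_{p_1}K_{p_2}K'$ with
$K'\subset G^{p_1}\cap G^{p_2}$. The form $g_1$ is fixed by $K_{p_2}$ and $K'$, and the
form $g_2$ is fixed by $K_{p_1}$ and $K'$. Let $s$ and $s'$ be the maps of Lemma
\ref{LemmaInverse} for $p_1$ and $R_1$. They commute with $K_{p_2}$, $K'$, and
$\mathbf e_2$.

We begin with the poles. The element $W=\pi(g_1)|s$ is fixed by $\Gamma_1(N)$, and
\begin{align*}
	W|\mathbf e_2=\pi(g_1|\mathbf e_2)|s=\pi(g_2)|\mathbf e_1|s=\pi(g_2).
\end{align*}
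Consequently $W|\mathbf e_1-\pi(g_1)$ is killed by $\mathbf e_2$. It is also fixed by
$K_{p_2}$, so it is zero by Lemma \ref{LemmaInverse}(i) for $p_2$. By Lemma
\ref{LemmaExact} there is an $\hM_0\in\cH_k$ with $\pi(\hM_0)=W$. After averaging over
$\Gamma_1(N)$ we may assume that it has level $N$. By the same lemma,
\begin{align*}
	f_i=g_i-\hM_0|\mathbf e_i\in\cS_k\qquad(i=1,2).
\end{align*}

The forms $f_1$ and $f_2$ again satisfy (\ref{EqCompatible}), and have the invariance
properties just stated for $g_1$ and $g_2$. So $f=f_1|s'$ has level $N$, and
\begin{align*}
	f|\mathbf e_2|\mathbf e_1=f_2|\mathbf e_1|s'|\mathbf e_1
	=f_2|\mathbf e_1=f_1|\mathbf e_2.
\end{align*}
We put $\hM=\hM_0+f$ and $\Theta_i=f_i-f|\mathbf e_i\in\cS_k$. Then
\begin{align}\label{EqSolution}
	g_i=\hM|\mathbf e_i+\Theta_i,\qquad
	\Theta_i|\mathbf e_i=\Theta_i,\qquad
	\Theta_1|\mathbf e_2=\Theta_2|\mathbf e_1=0.
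\end{align}
The level of $\Theta_i$ is $N$ times a power of $p_i$. By Lemma \ref{LemmaTheta}(ii),
applied at the other prime, $\Theta_i$ is a theta series. With
$\Theta=\Theta_1+\Theta_2$ we have $g_i=(\hM+\Theta)|\mathbf e_i$ for $i=1,2$.

It remains to identify the shadow $\xi\hM=\sum b(n)q^n$, which lies in $\cS_{2-k}$ and
has level $N$. By (\ref{EqSolution}) the function $\hM|\mathbf e_1$ is holomorphic. So
(\ref{EqExpansion}) gives $b(n)=0$ whenever $-n\in R_1$. By Lemma \ref{LemmaTheta}(ii)
the shadow is a theta series, and the holomorphic part $M$ of $\hM$ is a mock theta
function. If $R_1$ contains $0$, or both a residue and a non-residue, then the same is
true of $-R_1$, and the shadow is zero by Lemma \ref{LemmaTheta}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremCharacterization}.]
Here $p_1,p_2,p_3$ denote distinct primes congruent to $-1$ modulo $N$, and $R_i$ is
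the set of $n$ with $\leg n{p_i}=1$. If $d$ is a positive square-free divisor of $N$,
then $4d\mid N$, and quadratic reciprocity gives
\begin{align}\label{EqSymbols}
	\leg d{p_i}=1,\qquad\leg{-d}{p_i}=-1.
\end{align}

We start with the converse statement. Let $M$ be a mock theta function of level $N$,
with completion $\hM$. By Lemma \ref{LemmaTheta}(iii), the non-holomorphic terms of
$\hM$ have indices $-dm^2$ with $d\mid N$. By (\ref{EqSymbols}) none of these is in
$R_1$. Thus $M_{p_1}=\hM|\mathbf e_1$ is weakly holomorphic, and its level is $N$ times
a power of $p_1$. Since $D$ commutes with restriction to $R_1$, the statement for
quasimock theta functions follows.

Now suppose that every $F_p$ is weakly holomorphic of weight $k$. We use the following
observation twice. If a theta series of level prime to $p_i$ has all its exponents of
the form $dm^2$ with $d\mid N$, and is killed by $\mathbf e_i$, then it is zero. Indeed,
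by (\ref{EqSymbols}) it also vanishes on the non-residues modulo $p_i$, and Lemma
\ref{LemmaTheta}(i) applies.

The previous proof, with $g_i=F_{p_i}$, gives $\hM_{12}\in\cH_k$ of level $N$ and theta
series $\Theta_1,\Theta_2$ satisfying (\ref{EqSolution}). The exponents of $\Theta_1$
are prime to $p_1$, so by Lemma \ref{LemmaTheta}(iii) they have the form $dm^2$ with
$d\mid N$. Since $\Theta_1|\mathbf e_2=0$, we have $\Theta_1=0$. In the same way
$\Theta_2=0$. Hence
\begin{align*}
	\hM_{12}|\mathbf e_1=F_{p_1},\qquad\hM_{12}|\mathbf e_2=F_{p_2}.
\end{align*}

Next, an element $f\in\cH_k$ of level $N$ is determined by $f|\mathbf e_1$. For if
$f|\mathbf e_1=0$, then $\pi(f)=0$ by Lemma \ref{LemmaInverse}(i), and $f\in\cS_k$ by
Lemma \ref{LemmaExact}. By Lemma \ref{LemmaTheta} and the observation above, $f=0$.
Therefore the pair $p_1,p_3$ produces the same function as the pair $p_1,p_2$. If $M$
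is its holomorphic part, then $M_p=F_p$ for every prime $p\equiv-1\pmod N$. Given
$n>0$, Dirichlet's theorem provides a prime $p\equiv-1\pmod{nN}$, and then
$\leg np=1$. So $F$ and $M$ have the same coefficient of $q^n$, and $F-M$ is a
polynomial in $q^{-1}$.

In the general case we write
\begin{align*}
	F_p=\sum_{k,j}D^jg_{p,k,j},
\end{align*}
a finite sum in which $g_{p,k,j}$ is weakly holomorphic of weight $k$ and level $Np^a$.
This expression is unique, even if other levels are allowed. To see this, we recall
that $E_2$ is transcendental over the graded ring of weakly holomorphic forms. If $g$
has weight $k$, then $D^jg$ is a polynomial in $E_2$ over this ring with leading term
$12^{-j}k(k+1)\cdots(k+j-1)gE_2^j$. The constant here is non-zero because $k$ is not an
integer.

By uniqueness, the relations (\ref{EqCompatible}) between $F_{p_1}$ and $F_{p_2}$ hold
between $g_{p_1,k,j}$ and $g_{p_2,k,j}$ for each $k$ and $j$. The argument above then
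gives a mock theta function $M_{k,j}$ of weight $k$ and level $N$ with
$(M_{k,j})_p=g_{p,k,j}$ for all $p\equiv-1\pmod N$. It is zero when $g_{p_1,k,j}=0$, so
$M=\sum D^jM_{k,j}$ is a finite sum. We have $M_p=F_p$ for all these primes, and we
conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremCongruences}.]
Each series in the hypotheses is a subseries of $F$. It therefore has integer
coefficients and converges for $0<|q|<1$. By Lemma \ref{LemmaClassical}, the series
attached to a prime $p$ is weakly holomorphic of weight $k$ and level $Np^a$. Part (i)
now follows from Theorem \ref{TheoremTwoPrimes}, and part (ii) from Theorem
\ref{TheoremCharacterization}.
\end{proof}

\section{Remarks}

The polynomial in Theorem \ref{TheoremCharacterization} is unavoidable, since adding
$q^{-1}$ to $F$ changes none of the $F_p$. Some condition on the levels is also needed.
Let $P_i$ be the product of the first $i$ primes congruent to $-1$ modulo $N$, and let
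\begin{align*}
	F=\sum_{i\ge1}P_i!\,\bigl(\vartheta(P_i\tau)-1\bigr).
\end{align*}
Only finitely many terms contribute to each $F_p$, so every $F_p$ is a modular form of
weight $\frac12$. However, $F$ diverges for all $q\ne0$.

Congruences with no further hypothesis do not force mock modularity. The series
$\vartheta\sum_{m\ge1}m!\,\Delta^m$ is congruent to a finite sum of modular forms
modulo every integer, and it too diverges for all $q\ne0$. This is the reason for
assuming convergence, and controlling the weights, in Theorem \ref{TheoremCongruences}.

Two questions remain. We have proved Theorem \ref{TheoremCongruences} only for a single
weight and without derivatives, so it does not decide the nature of $U(q)$ and $V(q)$
from the congruences in \cite{JS}. An extension to derivatives would need a version of
Lemma \ref{LemmaClassical} that allows $E_2$, which is not overconvergent. One can also
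ask for an analogue of Theorem \ref{TheoremCharacterization} for series over a finite
field. Our proof does not give one, since Lemmas \ref{LemmaTheta}, \ref{LemmaExact},
and \ref{LemmaInverse} all use absolute values or the Petersson product.

\begin{thebibliography}{99}

\bibitem{Andre} Y.~Andr\'e, \emph{$G$-functions and geometry}, Aspects of Mathematics
E13, Vieweg, 1989.

\bibitem{AS} A.~O.~L. Atkin and H.~P.~F. Swinnerton-Dyer, Some properties of
partitions, \emph{Proc. London Math. Soc. (3)} 4 (1954), 84--106.

\bibitem{Borcherds} R.~E. Borcherds, The Gross--Kohnen--Zagier theorem in higher
dimensions, \emph{Duke Math. J.} 97 (1999), 219--233.

\bibitem{BGM} K.~Bringmann, F.~Garvan, and K.~Mahlburg, Partition statistics and
quasiharmonic Maass forms, \emph{Int. Math. Res. Not.} (2009), 63--97.

\bibitem{BO} K.~Bringmann and K.~Ono, Dyson's ranks and Maass forms, \emph{Ann. of
Math. (2)} 171 (2010), 419--449.

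\bibitem{BOR} K.~Bringmann, K.~Ono, and R.~C. Rhoades, Eulerian series as modular
forms, \emph{J. Amer. Math. Soc.} 21 (2008), 1085--1104.

\bibitem{Bruinier} J.~H. Bruinier, On a theorem of Vign\'eras, \emph{Abh. Math. Sem.
Univ. Hamburg} 68 (1998), 163--168.

\bibitem{BF} J.~H. Bruinier and J.~Funke, On two geometric theta lifts, \emph{Duke
Math. J.} 125 (2004), 45--90.

\bibitem{Calegari} F.~Calegari, Irrationality of certain $p$-adic periods for small
$p$, \emph{Int. Math. Res. Not.} (2005), 1235--1249.

\bibitem{CDT} F.~Calegari, V.~Dimitrov, and Y.~Tang, The unbounded denominators
conjecture, \emph{J. Amer. Math. Soc.} 38 (2025); arXiv:2109.09040.

\bibitem{Cipra} B.~A. Cipra, On the Niwa--Shintani theta-kernel lifting of modular
forms, \emph{Nagoya Math. J.} 91 (1983), 49--117.

\bibitem{DR} P.~Deligne and M.~Rapoport, Les sch\'emas de modules de courbes
elliptiques, in \emph{Modular functions of one variable II}, Lecture Notes in Math.
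349, Springer, 1973, 143--316.

\bibitem{DLRR} N.~Diamantis, M.~Lee, W.~Raji, and L.~Rolen, $L$-series of harmonic
Maass forms and a summation formula for harmonic lifts, arXiv:2107.12366.

\bibitem{Gelbart} S.~Gelbart, \emph{Weil's representation and the spectrum of the
metaplectic group}, Lecture Notes in Math. 530, Springer, 1976.

\bibitem{JS} C.~Jennings-Shaffer, Two partition functions with congruences modulo 3,
5, 7, and 13, arXiv preprint, 2015.

\bibitem{KW} V.~G. Kac and M.~Wakimoto, A characterization of modified mock theta
functions, arXiv:1510.05683.

\bibitem{Katz} N.~M. Katz, $p$-adic properties of modular schemes and modular forms,
in \emph{Modular functions of one variable III}, Lecture Notes in Math. 350, Springer,
1973, 69--190.

\bibitem{Radu} C.-S. Radu, A proof of Subbarao's conjecture, \emph{J. Reine Angew.
Math.} 672 (2012), 161--175.

\bibitem{Rolen} L.~Rolen, Ramanujan-type congruences for the smallest parts function,
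arXiv:2611.04178.

\bibitem{SS} J.-P. Serre and H.~M. Stark, Modular forms of weight $1/2$, in
\emph{Modular functions of one variable VI}, Lecture Notes in Math. 627, Springer,
1977, 27--67.

\bibitem{ShSi} K.~D. Shankhadhar and R.~K. Singh, An analogue of Weil's converse
theorem for harmonic Maass forms of polynomial growth, arXiv:2101.03101.

\bibitem{Shimura} G.~Shimura, On modular forms of half integral weight, \emph{Ann. of
Math. (2)} 97 (1973), 440--481.

\bibitem{Sturm} J.~Sturm, On the congruence of modular forms, in \emph{Number theory
(New York, 1984--1985)}, Lecture Notes in Math. 1240, Springer, 1987, 275--280.

\bibitem{Wang} W.~Wang, A classification of simple congruences for modular and mock
modular forms of weights $1/2$ and $3/2$, arXiv:2612.08983.

\bibitem{Zagier} D.~Zagier, Ramanujan's mock theta functions and their applications
(after Zwegers and Ono--Bringmann), \emph{Ast\'erisque} 326 (2009), 143--164.

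\bibitem{Zwegers} S.~Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Universiteit
Utrecht, 2002.

\end{thebibliography}

\end{document}
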